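\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RFN}[1]{\bP^1_{#1}\text{-}\mathsf{RFN}}
\newcommand{\bRFN}[2]{\bP^1_{#1}\text{-}\beta_{#2}\mathsf{RFN}}
\newcommand{\It}[2]{\bP^1_{#1}\text{-}\R^{#2}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\nd}{\operatorname{nd}}

\begin{document}

\title{Reducing $\beta_k$-model reflection to iterated syntactic reflection}
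\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakhomov and Walsh proved that, for $\Pi^1_{n+1}$-axiomatized theories, $\Pi^1_n$ $\omega$-model reflection is equivalent to the soundness of all iterations of uniform $\Pi^1_n$ reflection along countable well-orders. We show that this is the first level of a hierarchy. Provably in $\ACA$, reflection into $\beta$-models is equivalent to the soundness of iterations along dilators, and reflection into $\beta_k$-models is equivalent to the soundness of iterations along Girard's ptykes of type $k$. We also remove the hypothesis on the axioms. For an arbitrary theory we determine the model reflection principle that corresponds to each kind of iterated uniform reflection, and we find the exact range of complexities in which the equivalence holds. In particular, $\mathsf{ACA}_0^+$, $\Pi^1_1\text{-}\mathsf{CA}_0$ and $\Pi^1_2\text{-}\mathsf{CA}_0$ are the cases $k=0,1,2$ of one statement: all iterations of $\Pi^1_1$ reflection over $\ACA$ along $k$-ptykes are $\Pi^1_1$-sound.
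\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to express confidence in a theory $T$ of second-order arithmetic. One can assert that the theorems of $T$ are true, which is \emph{syntactic} reflection. Or one can assert that true statements hold in countable models of $T$, which is \emph{semantic} reflection. The semantic principle becomes stronger as the models are required to be more correct: first $\omega$-models, then $\beta$-models, and then $\beta_k$-models, which are correct about $\Pi^1_k$ formulas. The syntactic principle becomes stronger as it is iterated. In this paper we match these two scales.

The match at the level of $\omega$-models is due to Pakhomov and Walsh \cite[Theorem 1.2]{PW}; see also \cite{PWc}. Write $\RFN{n}(T)$ for the statement that the $\Pi^1_n$ theorems of $T$, with set parameters, are true. Write $\It{n}{\alpha}(T)$ for the result of iterating this principle over $T$ along $\alpha$.

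\begin{theorem}[Pakhomov--Walsh]\label{pw}
Let $n\ge1$. Provably in $\ACA$, a $\bP^1_{n+1}$-axiomatized theory $T$ satisfies $\bP^1_n$ $\omega$-model reflection if and only if $\RFN{n}(\It{n}{\alpha}(T))$ holds for every well-order $\alpha$.
\end{theorem}

Theorem \ref{pw} has two limitations. It restricts the complexity of the axioms of $T$. And it stops at $\omega$-models, so that for $T=\ACA$ it does not reach beyond bar induction. We remove both.

To reach $\beta$-models we iterate along longer orders. A dilator $D$ determines a definable well-founded relation on sets, of rank $D(\omega_1)$. Reflection can be iterated along this relation within second-order arithmetic, and we write $\It{n}{D}(T)$ for the result.

\begin{theorem}[$\ACA$]\label{beta}
If $T$ is $\bP^1_3$-axiomatized, then the following are equivalent:
\begin{enumerate}
\item Every set belongs to a $\beta$-model of $T$.
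\item For every dilator $D$, the theory $\It{1}{D}(T)$ is $\bP^1_1$-sound.
\end{enumerate}
\end{theorem}

Well-orders and dilators are the types $0$ and $1$ in Girard's hierarchy of \emph{ptykes} \cite{Gir,GN}. Our main theorem covers every type and every theory. Let $\bRFN{n}{k}(T)$ say that every false $\bP^1_n$ sentence fails in arbitrarily large countable $\beta_k$-models of $T$, where $\beta_0$-models are $\omega$-models. Let $T_j$ be the set of $\bP^1_j$ theorems of $T$. We allow the index $\infty$: the theory $T_\infty$ is equivalent to $T$, and $\It{\infty}{P}(T)$ is the iteration of full uniform reflection.

\begin{theorem}\label{main}
Let $k\ge0$ and $1\le m\le\infty$, and put $N=\max(m,k+1)$. Let $n$ be a natural number with $1\le n\le\max(m,k+2)$. Then $\ACA$ proves that the following are equivalent for every theory $T$:
\begin{enumerate}
\item[\textup{(Sem)}] $\bRFN{n}{k}(T_{N+1})$.
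\item[\textup{(Syn)}] For every $k$-ptyx $P$ we have $\RFN{n}\big(\It{m}{P}(T)\big)$.
\end{enumerate}
\end{theorem}

Theorem \ref{pw} is the case where $k=0$, $m=n$ and $T$ is $\bP^1_{n+1}$-axiomatized. Theorem \ref{beta} comes from $k=m=n=1$. The case $m=\infty$ has no hypothesis on $T$ at all: \emph{$\bRFN{n}{k}(T)$ holds if and only if all iterations of full uniform reflection over $T$ along $k$-ptykes are $\bP^1_n$-sound.}

Theorem \ref{main} is optimal in three respects (Theorem \ref{optimal}). For finite $m$, the theory $T_{N+1}$ cannot be replaced by $T$, even if $T$ is $\ACA$ plus one $\Sigma^1_{N+1}$ sentence. The equivalence is unprovable for every $n>\max(m,k+2)$. And ptykes of type $k-1$ do not suffice, even with full reflection.

Taking $T=\ACA$ gives new descriptions of familiar systems.

\begin{corollary}\label{rm}
Over $\ACA$, the statement ``$\It{1}{P}(\ACA)$ is $\bP^1_1$-sound for every $k$-ptyx $P$'' is equivalent to $\mathsf{ACA}_0^+$ for $k=0$, to $\Pi^1_1\text{-}\mathsf{CA}_0$ for $k=1$, to $\Pi^1_2\text{-}\mathsf{CA}_0$ for $k=2$, and to strong $\Sigma^1_k\text{-}\mathsf{DC}_0$ for every $k\ge1$.
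\end{corollary}

The case $k=0$ of the corollary is in \cite{PW}. Among recent related papers, Ichikawa \cite{Ich} applies Theorem \ref{pw} to $\mathsf{ATR}_0$, and Pakhomov and Lazar \cite{PL} analyze bar induction by combining syntactic and $\omega$-model reflection. Suzuki \cite{Suz} iterates $\beta_k$-model reflection itself along countable well-orders and obtains conservation results for dependent choice. We know of no earlier reduction of $\beta_k$-model reflection to iterated syntactic reflection for any $k\ge1$. The closest result at the level $k=1$ is Freund's theorem \cite{Fre} that $\Pi^1_1$-comprehension holds if and only if every dilator has a well-founded Bachmann--Howard fixed point.

Our proof does not use Theorem \ref{pw} or infinitary derivations, but it borrows several ideas. The overall plan, which is to iterate reflection along a failed search for a model, is that of \cite{PW}, and is related to Feferman's completeness theorem \cite{Fef,PRR}. L\"ob's theorem replaces transfinite induction, as in Schmerl's reflexive induction \cite{Sch}. Iteration of reflection along class-sized orders occurs in Pakhomov's approach to Kripke--Platek set theory \cite{Pak}. Turning the absence of $\beta$-models into a dilator is the idea of Girard's $\beta$-completeness theorem (see \cite{Jeon,Fre}). The $\Pi^1_{k+1}$-completeness of ptykes is known from work of Girard and Catlow (see \cite{GN,Cat}); we prove the form that we need. Finally, the tree in Lemma \ref{transfer} is modeled on the proof of the Kunen--Martin theorem \cite[2G.2]{Mos}.

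The paper is organized as follows. In \S\ref{prelim} we fix the formalism and define iterations along definable relations. In \S\ref{ptykes} we introduce ptykes and iterations along them. In \S\ref{reduction} we prove Theorem \ref{main}, together with a completeness theorem for $\beta_k$-models. In \S\ref{sharp} we prove optimality, and in \S\ref{applications} we derive Theorem \ref{beta} and Corollary \ref{rm}.

\section{Preliminaries}\label{prelim}

We follow \cite[\S2]{PW} and \cite{Sim}. The indices $k$, $m$, $n$ are fixed in the metatheory, $N=\max(m,k+1)$, and $\infty+1=\infty$. A label $(\ACA)$ on a statement means that it is provable in $\ACA$ for each choice of these indices.

\subsection{Languages and complexity classes}

The language $\mathbf L_2$ adds to the language $L_2$ of second-order arithmetic a constant $C_X$ for each set $X$. An $\mathbf L_2$ formula is coded by an $L_2$ formula together with a finite sequence of sets. Inside a formula, $\dot X$ stands for $C_X$ and $\dot x$ for the numeral of $x$.

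A $\bP^1_j$ formula has $j$ alternating blocks of quantifiers, the first universal, in front of an arithmetical matrix. Blocks may be empty and may contain number quantifiers. The class $\bS^1_j$ is dual, and $\bP^1_\infty=\bS^1_\infty$ consists of all formulas. Lightface symbols denote the classes without constants. We identify formulas with their prenex forms.

We identify $\ACA$ with a finite $\Pi^1_2$ axiomatization. A \emph{theory} is a countable set of $\mathbf L_2$ sentences that includes $\ACA$. Provability from a theory is an arithmetical notion. We let $T_j$ be the set of $\bP^1_j$ theorems of $T$ whose constants all occur in $T$.

We use Kleene's normal form theorem \cite[Lemma V.1.4]{Sim}: each $\Sigma^1_1$ formula $\varphi(\vec X)$ is equivalent in $\ACA$ to one of the form
\[\exists h\in\NN^\NN\,\forall x\ge1\ \vartheta(\vec X\res x,h\res x),\qquad\vartheta\text{ bounded}.\]
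Hence, for finite $j\ge1$, each $\Pi^1_j$ formula is equivalent to one with $j$ alternating set quantifiers and a $\Sigma^0_2$ or $\Pi^0_2$ matrix. Fix universal $\Pi^1_k$ formulas $\pi_k(e,X)$ for $k\ge1$, and a universal $\Pi^0_3$ formula $\pi_0(e,X)$. For each finite $j\ge1$ fix the usual $\Pi^1_j$ truth definition for $\bP^1_j$ sentences. The words ``true'' and ``false'' refer to these definitions.

The normal forms and the Tarski biconditionals have $\ACA$-proofs that depend primitive recursively on the formula, and $\ACA$ verifies this. Thus they can be used under the provability predicate, also for nonstandard formulas.

\subsection{Reflection principles}

The sentence $\RFN{j}(U)$ says that every $\bP^1_j$ theorem of $U$ is true. We write $U\vdash^*\psi$ if $\psi$ follows from $U$ and finitely many true $\bP^0_2$ sentences. Truth for $\bP^0_2$ sentences is arithmetical. The following facts are provable in $\ACA$, the second uniformly in $j$.
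\begin{enumerate}
\item[(F1)] Let $\theta$ be a fixed arithmetical formula. If $\theta(\vec x,\vec X)$, then $\ACA\vdash^*\theta(\dot{\vec x},\dot{\vec X})$.
\item[(F2)] If $\RFN{j}(U)$ holds, then every $\bP^1_j$ consequence of $U$ and a true $\bS^1_j$ sentence is true. In particular, every $\bP^1_j$ sentence $\psi$ with $U\vdash^*\psi$ is true.
\end{enumerate}
For (F1), name a witness $h$ to the normal form of $\theta$ by a constant. For (F2), move the true sentence into the antecedent; see \cite[\S2.2]{PW}.

As in \cite{PW}, an \emph{$\omega$-model} is a countable coded family of sets together with a full satisfaction class. A model of a theory must contain the sets named in that theory. In $\mathsf{ACA}_0^+$ every countable family has a full satisfaction class. Conversely, $\mathsf{ACA}_0^+$ holds if every set belongs to a countable family closed under join, Turing reducibility and jump \cite[\S2.2 and Proposition 3.9]{PW}.

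A \emph{$\beta_k$-model} is an $\omega$-model of $\ACA$ for which $\Pi^1_k$ formulas with parameters from the model are absolute. This is a $\Pi^1_k$ condition, since for $k\ge1$ it suffices to require upward absoluteness of $\pi_k$.

The principle $\bRFN{n}{k}(T)$ says: \emph{for every false $\bP^1_n$ sentence $\psi$ and every set $Z$, some $\beta_k$-model of $T+\neg\psi$ contains $Z$.} One can absorb $Z$ into $\psi$ as a dummy constant, so for $k=0$ this is the principle $\bP^1_n\text{-}\omega\mathsf{RFN}(T)$ of \cite{PW}. A false $\bP^1_{k+2}$ sentence remains false in any $\beta_k$-model that contains a counterexample. Hence:
\begin{enumerate}
\item[(F3)] For $n\le k+2$, $\bRFN{n}{k}(T)$ holds if and only if every set belongs to a $\beta_k$-model of $T$.
\end{enumerate}

\subsection{Definable relations and iterated reflection}

Let $b\prec_E a$ be a $\Pi^1_k$ formula with set variables $a,b,E$. We call $a,b$ \emph{nodes} and $E$ the \emph{parameter}. The relation is \emph{well-founded below $a$} if no set codes an infinite sequence $a\succ_E b_0\succ_E b_1\succ_E\cdots$.

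Call a number $j\ge1$ \emph{admissible} if $j=m$ or $m=\infty$. The iteration of $\bP^1_m$ reflection along $\prec_E$ is given by
\begin{equation}\label{iteration}
\R^a(T)=T+\big\{\RFN{j}\big(\R^{\dot b}(\dot T)\big): b\prec_Ea,\ j\text{ admissible}\big\}.
\end{equation}
The right side may be uncountable, so formally we define only its provability predicate. By the diagonal lemma there is a formula ``$\R^a(T)\vdash\psi$'', in the variables $T,E,a,\psi$, that is equivalent in $\ACA$ to the following statement. There are a finite sequence of nodes $b_i\prec_Ea$ and a finite sequence of admissible numbers $j_i$ such that $\psi$ follows from $T$ and the sentences $\RFN{j_i}(\R^{\dot b_i}(\dot T))$. Here the constant $\dot E$ is suppressed. Reflection and $\vdash^*$ for $\R^a(T)$ are defined from this predicate.

The predicate is equivalent to a $\Sigma^1_{k+1}$ formula. Consequently:
\begin{enumerate}
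\item[(F4)] For finite $m$, the formula $\RFN{m}(\R^a(T))$ is equivalent in $\ACA$ to a $\Pi^1_N$ formula.
\end{enumerate}
We use nothing about the chosen fixed point other than its defining equivalence.

\section{Ptykes}\label{ptykes}

We present ptykes as denotation systems, in the manner of Girard's normal form theorem. No outside facts about them are needed.

\subsection{Definitions}

\begin{definition}
The only \emph{$(-1)$-preptyx} is the empty structure. It is finite, and its only embedding is the empty map. For $k\ge0$, a \emph{$k$-preptyx} $P$ consists of:
\begin{enumerate}
\item a subset of $\NN$, whose elements are called \emph{terms};
\item for each term $\sigma$, a finite $(k-1)$-preptyx $\ar(\sigma)$, its \emph{arity};
\item for each finite $(k-1)$-preptyx $Q$, a linear order on
\[P(Q)=\{(\sigma,g):\sigma\text{ is a term and }g\colon\ar(\sigma)\to Q\text{ is an embedding}\}.\]
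\end{enumerate}
For every embedding $h\colon Q\to Q'$, the map $(\sigma,g)\mapsto(\sigma,h\circ g)$ must preserve the order. An \emph{embedding} $P\to P'$ is an injection $\iota$ on terms that preserves arities and for which all the maps $(\sigma,g)\mapsto(\iota(\sigma),g)$ preserve the order. We call $P$ \emph{finite} if it has finitely many terms. The \emph{restriction} $P\res W$ keeps only the terms in $W$.
\end{definition}

The comparison of $(\sigma,g)$ with $(\tau,h)$ depends only on the restriction of $Q$ to the ranges of $g$ and $h$. By induction on $k$, there are only finitely many $k$-preptykes with a given finite set of terms and given arities. Indeed, the induction hypothesis leaves finitely many configurations of $g$ and $h$, up to isomorphism, for each pair $\sigma,\tau$. So a finite preptyx is a finite table, which we code by a number, and a preptyx is coded by a set. Being a preptyx and being an embedding are arithmetical conditions.

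For infinite $Q$ we define $P(Q)$ in the same way, comparing two elements in any finite restriction of $Q$ that contains both ranges. If $Q$ is a restriction of $Q'$, then $P(Q)$ is a suborder of $P(Q')$.

\begin{definition}
The empty structure is a \emph{$(-1)$-ptyx}. For $k\ge0$, a $k$-preptyx $P$ is a \emph{$k$-ptyx} if $P(Q)$ is well-ordered for every $(k-1)$-ptyx $Q$.
\end{definition}

Being a $k$-ptyx is a $\Pi^1_{k+1}$ condition. The $0$-ptykes are the well-orders, and the $1$-ptykes are the denotation systems of countable dilators.

The \emph{sum} $\sum_jP_j$ of a finite or infinite sequence of $k$-preptykes has the terms $\langle j,\sigma\rangle$, where $\sigma$ is a term of $P_j$. Arities are inherited, and $(\sum_jP_j)(Q)$ is the ordered sum of the orders $P_j(Q)$. For $k=-1$ the sum is empty. Two facts are immediate in $\ACA$ from the corresponding facts about well-orders: \emph{a sum of ptykes is a ptyx}, and \emph{a preptyx that embeds into a ptyx is a ptyx}.

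\subsection{Iterating along a ptyx}

Let $P$ be a $k$-preptyx, $k\ge0$. A \emph{$P$-node} is a pair $(\vec Q,t)$, where $\vec Q$ is a finite sequence of $(k-1)$-preptykes and $t\in P(\sum\vec Q)\cup\{\top\}$. Here $\top$ is a new greatest element. For $P$-nodes put $(\vec Q',t')\prec_P(\vec Q,t)$ if:
\begin{enumerate}
\item $\vec Q'$ extends $\vec Q$, not necessarily properly, and each new entry is a $(k-1)$-ptyx;
\item $t'<t$ in $P(\sum\vec Q')\cup\{\top\}$.
\end{enumerate}
This relation is $\Pi^1_k$. Its \emph{root} is $(\langle\rangle,\top)$.

\begin{definition}
$\It{m}{P}(T)$, or briefly $\R^P(T)$, is the iteration \eqref{iteration} along $\prec_P$, taken at the root.
\end{definition}

For $k=0$ the sequences $\vec Q$ carry no information and we omit them. The nodes are then the elements of $P\cup\{\top\}$. Reading each node as the initial segment below it, \eqref{iteration} becomes the equation that defines $\It{m}{\alpha}(T)$ in \cite{PW}.

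\begin{remark}
Let $D$ be a dilator. For a node $(\vec Q,t)$ below the root, regard $\sum\vec Q$ as an initial segment of $\omega_1$. The rank of the node is then the position of $t$ in $D(\omega_1)$. So $\R^D(T)$ is an iteration of length $D(\omega_1)$. We do not use this below.
\end{remark}

\begin{lemma}[$\ACA$]\label{wf}
If $P$ is a $k$-ptyx, then $\prec_P$ is well-founded below the root.
\end{lemma}

\begin{proof}
Suppose that $(\vec Q_i,t_i)$ descends from the root. Let $\vec Q$ be the union of the sequences $\vec Q_i$. Every entry of $\vec Q$ was new at some step, so it is a ptyx. Hence $\sum\vec Q$ is a ptyx. But the $t_i$ descend in $P(\sum\vec Q)$, a contradiction.
\end{proof}

\subsection{Ptykes from trees}

Call a $k$-preptyx $K$ \emph{tame} if its finite restrictions are $k$-ptykes and its arities are $(k-1)$-ptykes. The $(-1)$-preptyx is tame, and sums of tame preptykes are tame. For a finite or infinite sequence $s$ of numbers, put
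\[K[s]=K\res\{i: s(i)\text{ is defined and odd}\}.\]

Given a $k$-preptyx $K$, $k\ge-1$, we define a $(k+1)$-preptyx $K^+$. Its terms are all finite sequences $s$ of numbers, and $\ar(s)=K[s]$. To $(s,g)\in K^+(Q)$ associate the sequence of \emph{labels} $(s(i),g(i))$, for $i$ below the length of $s$. We put $g(i)=*$ if $i$ is not a term of $K[s]$.

Labels at the same position $i$ are compared by their first components. If two distinct labels at position $i$ have the same first component, then $i$ is a term of $K$, and their second components $\tau,\tau'$ are terms of $Q$ of the same arity $G_i=\ar_K(i)$. We then compare $(\tau,\mathrm{id})$ with $(\tau',\mathrm{id})$ in $Q(G_i)$.

We order $K^+(Q)$ by the Kleene--Brouwer order on label sequences. That is, a proper extension is smaller, and otherwise the first difference decides. This order is linear and is preserved by embeddings of $Q$, so $K^+$ is a preptyx.

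\begin{lemma}[$\ACA$]\label{tree}
Let $K$ be a tame $k$-preptyx, $k\ge-1$. Then $K^+$ is tame. Moreover, for every tree $B\subseteq\NN^{<\omega}$ the following are equivalent:
\begin{enumerate}
\item $K^+\res B$ is a $(k+1)$-ptyx.
\item There is no path $f$ through $B$ such that $K[f]$ is a $k$-ptyx.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a $k$-ptyx. Each $G_i$ is a $(k-1)$-ptyx, so $Q(G_i)$ is well-ordered. Hence the labels at each position are well-ordered.

Consider an infinite descending sequence in $K^+(Q)$. We show by arithmetical induction on $i$ that almost all its members have length at least $i$ and share their first $i$ labels. Suppose that this holds for $i$ from some member on. All later members have length greater than $i$, because the common initial segment is greater than its extensions. Their labels at position $i$ weakly decrease, so they are eventually constant. This completes the induction.

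In particular, the lengths in a descending sequence are unbounded. So finite restrictions of $K^+$ are ptykes. The arities of $K^+$ are finite restrictions of $K$, so they are ptykes too. Thus $K^+$ is tame.

If the descending sequence lies in $(K^+\res B)(Q)$, then the limiting labels give a path $f$ through $B$ and a map $g$ from $K[f]$ to $Q$. Every finite restriction of $g$ is an embedding, so $g$ is an embedding. Therefore $K[f]$ is a ptyx. This shows that (2) implies (1).

Conversely, let $f$ be a path through $B$ such that $K[f]$ is a ptyx. The terms $f\res l$, paired with the inclusions $K[f\res l]\to K[f]$, descend in $(K^+\res B)(K[f])$. So (1) fails.
\end{proof}

Let $K_{-1}$ be the empty structure and let $K_{k+1}=K_k^+$. Each $K_k$ is tame.

\begin{lemma}\label{complete}
Let $k\ge0$. For every $\Pi^1_{k+1}$ formula $\varphi(\vec X)$ there is an arithmetically defined tree $B(\vec X)$ such that $\ACA$ proves: $\varphi(\vec X)$ holds if and only if $K_k\res B(\vec X)$ is a $k$-ptyx.
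\end{lemma}

\begin{proof}
For $k=0$, combine Kleene's normal form with Lemma \ref{tree}. For $k\ge1$, write $\neg\varphi(\vec X)$ as $\exists Y\varphi'(\vec X,Y)$, where $\varphi'$ is $\Pi^1_k$. Let $B'(\vec X,Y)$ be the tree for $\varphi'$ given by the induction hypothesis. The formula $\exists Y\,(W=B'(\vec X,Y))$ is $\Sigma^1_1$. Put it in normal form, with witness $h$, and code $h$ and $W$ together as $f=2h+1_W$, where $1_W$ is the characteristic function of $W$.

This gives a tree $B(\vec X)$ such that the sets $\{i:f(i)\text{ is odd}\}$, for paths $f$, are exactly the sets $B'(\vec X,Y)$. So $\neg\varphi(\vec X)$ holds if and only if $K_{k-1}[f]$ is a ptyx for some path $f$. Now apply Lemma \ref{tree}.
\end{proof}

\section{Reduction for $\beta_k$-model reflection}\label{reduction}

We first show that $\beta_k$-models satisfy well-founded iterations. For the converse we introduce \emph{descents}, which are proofs in $T$ that one can always take another step down a relation. Iterated reflection refutes the starting point of a descent. A search for a $\beta_k$-model gives a descent, and if the search fails, then the descent can be moved to a ptyx.

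\subsection{Iterations in $\beta_k$-models}

\begin{lemma}[$\ACA$]\label{sound}
Let $\prec$ be a $\Pi^1_k$ formula, and suppose that $\prec_E$ is well-founded below $a$. Let $\M$ be a $\beta_k$-model of $T_{N+1}$ containing $T$, $E$ and $a$. If $\psi$ is $\bP^1_{N+1}$ and $\M$ satisfies ``$\R^a(T)\vdash\psi$'', then $\M\models\psi$.
\end{lemma}

\begin{proof}
Call $b\in\M$ \emph{bad} if there is a $\bP^1_{N+1}$ sentence $\theta$ such that $\M$ satisfies both $\neg\theta$ and ``$\R^b(T)\vdash\theta$''. This is arithmetical in the satisfaction class of $\M$. The Tarski biconditionals hold in $\M$. So if $c$ is not bad, then $\M\models\RFN{j}(\R^{\dot c}(\dot T))$ for all admissible $j$.

Let $b$ be bad, as witnessed by $\theta$. Since $\M$ is correct about finite derivations, there are finitely many $c_i\in\M$ with $\M\models c_i\prec_Eb$ such that $T\vdash\eta\to\theta$, where $\eta$ is a conjunction of sentences $\RFN{j_i}(\R^{\dot c_i}(\dot T))$ with $j_i$ admissible.

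By (F4), or trivially if $m=\infty$, the sentence $\eta\to\theta$ is equivalent in $\ACA$ to a $\bP^1_{N+1}$ sentence. Replacing the constants that do not occur in $T$ by universally quantified variables gives a member of $T_{N+1}$. Hence $\M\models\eta\to\theta$. So $\eta$ fails in $\M$, and some $c_i$ is bad.

Thus each bad $b$ has a bad $c$ with $\M\models c\prec_Eb$. If $a$ were bad, then choosing least indices would give an infinite sequence descending from $a$ in the sense of $\M$. By $\Pi^1_k$ absoluteness it would really descend. So $a$ is not bad.
\end{proof}

\begin{corollary}[$\ACA$]\label{soundcor}
Let $n\le N+1$ and let $\prec$ be a $\Pi^1_k$ formula. If $\bRFN{n}{k}(T_{N+1})$ holds and $\prec_E$ is well-founded below $a$, then $\RFN{n}(\R^a(T))$ holds.
\end{corollary}

\begin{proof}
Suppose that $\R^a(T)$ proves a false $\bP^1_n$ sentence $\psi$. Take a $\beta_k$-model of $T_{N+1}+\neg\psi$ containing $T,E,a$, the derivation, and the sequence of nodes that it uses. By absoluteness the model satisfies ``$\R^a(T)\vdash\psi$''. This contradicts Lemma \ref{sound}.
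\end{proof}

\subsection{Descents}

\begin{definition}
Let $T$ be a theory. A \emph{descent for $T$ along $\prec_E$} is a pair $(\rho,F)$, where $\rho=\langle\rho_l(a):l\in\NN\rangle$ is a sequence of $\bS^1_m$ formulas and $F$ is a countable set of true $\bP^0_2$ sentences, such that for every $l$
\begin{equation}\label{step}
T+F\vdash\forall a\Big(\rho_l(a)\to\exists b\big(b\prec_{\dot E}a\land\rho_{l+1}(b)\big)\Big).
\end{equation}
\end{definition}

Being a descent is an arithmetical condition on $T,E,\rho,F$, whatever the complexity of $\prec$. The formula $\prec$ is mentioned in it only under the provability predicate.

\begin{lemma}[$\ACA$]\label{lob}
Let $\prec$ be a $\Pi^1_k$ formula, and let $(\rho,F)$ be a descent for $T$ along $\prec_E$. If $b\prec_Ea$, then $\R^a(T)\vdash^*\neg\rho_l(\dot b)$ for every $l$.
\end{lemma}

\begin{proof}
For the fixed formula $\prec$, let $\Lambda$ be the sentence that expresses the lemma. By L\"ob's theorem, it suffices to derive $\Lambda$ in $\ACA$ from the assumption that $\ACA$ proves $\Lambda$.

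Fix the data, and choose an admissible $j$ such that $\rho_{l+1}$ is $\bS^1_j$. The following are available in a $\vdash^*$-derivation from $\R^a(T)$:
\begin{enumerate}[(i)]
\item The sentence $\RFN{j}(\R^{\dot b}(\dot T))$, which is an axiom because $b\prec_Ea$.
\item The sentence $\Lambda$, by our assumption.
\item The statement that $(\dot\rho,\dot F)$ is a descent for $\dot T$ along $\prec_{\dot E}$, by (F1).
\item The true $\bP^0_1$ sentences that identify entry $l+1$ of $\dot\rho$ as the formula $\rho_{l+1}$, including its constants.
\item The sentence in \eqref{step}.
\end{enumerate}
The derivation runs as follows. Let $c\prec_Eb$ be arbitrary. By (ii)--(iv) we have $\R^b(T)\vdash^*\neg\rho_{l+1}(\dot c)$. By (i) and (F2), this $\bP^1_j$ sentence is true. The Tarski biconditional for $\neg\rho_{l+1}$ gives $\neg\rho_{l+1}(c)$. Since $c$ was arbitrary, (v) gives $\neg\rho_l(b)$.
\end{proof}

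\subsection{The search for a model}

\begin{lemma}\label{search}
There is a $\Pi^1_k$ formula $\prec$ for which $\ACA$ proves the following. For every theory $T$, every $\bP^1_m$ sentence $\psi$ and every set $Z$, there are a parameter $E$, nodes $a_0\prec_Ea_*$, and a descent $(\rho,F)$ for $T$ along $\prec_E$ such that:
\begin{enumerate}[\rm(a)]
\item $T+\neg\psi\vdash^*\rho_0(\dot a_0)$.
\item If $\prec_E$ is not well-founded below $a_*$, then $Z$ belongs to a countable family $\mathcal M$ closed under join, Turing reducibility and jump. Moreover, if $\mathcal M$ has a full satisfaction class, then it is a $\beta_k$-model of $T_{N+1}+\neg\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Normal forms.} Call an $L_2$ formula \emph{basic} if it has the form $\pi_k(\bar e,X_1\oplus\dots\oplus X_q)$. Call it \emph{special} if it has the form
\[\forall\vec X_1\exists Y_1\cdots\forall\vec X_r\exists Y_r\,\lambda,\qquad r\ge1,\ \lambda\text{ basic}.\]
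Its \emph{tails} are obtained by deleting the first $i$ pairs $\forall\vec X\exists Y$, for $1\le i\le r$. We claim that every $\Pi^1_{N+1}$ formula is equivalent in $\ACA$ to a special formula whose non-basic tails are equivalent in $\ACA$ to $\Sigma^1_m$ formulas.

Suppose that $N$ is finite. Write the formula with $N+1$ alternating set quantifiers and a $\Sigma^0_2$ or $\Pi^0_2$ matrix. Choose $p\in\{k-1,k\}$ such that $N+1-p$ is even. If $p\ge0$, replace the last $p$ quantifiers and the matrix by an equivalent basic formula. If $p=-1$, append a vacuous existential quantifier and replace the matrix by a basic formula. A non-basic tail is equivalent to a $\Pi^1_{N-1}$ formula. Such a tail exists only if $N+1-p\ge4$, and then $N\ge k+2$, so that $N=m$. This proves the claim for finite $N$. If $m=\infty$, use the same construction with any sufficiently large finite number in place of $N$.

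\textbf{Requirements.} Reserve variables $V_0,V_1,\dots$. Let $A$ be the join of $Z$ and all the sets named in $T$ or $\psi$. For each named set $X=(A)_i$, the sentence $C_X=(C_A)_i$ is true and $\bP^0_1$. Modulo these sentences, each member of $T_{N+1}+\neg\psi$ can be written as $\theta(C_A)$, where $\theta(V_0)$ is $\Pi^1_{N+1}$. Let $S$ consist of the special forms of all these formulas $\theta(V_0)$, together with the following formulas for all $e$:
\begin{gather}
\forall X_1X_2\,\exists Y\ \big(Y=W_e^{X_1\oplus X_2}\big),\label{closure}\\
\forall X\,\exists Y\ \forall X'\big(\pi_{k-1}(\bar e,X\oplus X')\to\pi_{k-1}(\bar e,X\oplus Y)\big).\label{witness}
\end{gather}
Here $W_e^X$ is the $e$th set that is recursively enumerable in $X$, and \eqref{witness} is included only if $k\ge1$. In both formulas, the part after $\exists Y$ is rewritten as a basic formula, uniformly in $e$. Both are provable in $\ACA$.

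Define formulas $\chi_l$ with free variables among $V_0,\dots,V_l$ as follows. Let $\chi_0$ be a trivially true basic formula. At stage $l\ge1$, select a special formula $\forall\vec X\exists Y\chi(\vec X,Y)$ from $S\cup\{\chi_i:i<l\}$ and a matching tuple $\vec V$ of variables from $V_0,\dots,V_{l-1}$. Put $\chi_l=\chi(\vec V,V_l)$. By dovetailing, arrange that every such pair of a formula and a tuple is selected at some stage. Each $\chi_l$ is basic or special.

\textbf{The descent.} Let $E=(A,\langle\chi_l\rangle_l)$. The nodes are finite sequences of sets. For $a$ of length $l$, put $b\prec_Ea$ if:
\begin{enumerate}[(i)]
\item $b$ extends $a$ by one entry, and the initial entry of $b$ is $A$;
\item if $\chi_l$ is basic, then it is true when $V_0,\dots,V_l$ are interpreted by $b$.
\end{enumerate}
Condition (ii) is expressed using $\pi_k$, so $\prec$ is a fixed $\Pi^1_k$ formula. Put $a_*=\langle\rangle$ and $a_0=\langle A\rangle$. Let $\rho_l(a)$ be
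\[\neg\psi\land\exists V_0\cdots V_l\Big(a=\langle V_0,\dots,V_l\rangle\land V_0=C_A\land\bigwedge\{\chi_i:i\le l,\ \chi_i\text{ not basic}\}\Big).\]
Replacing the conjuncts $\chi_i$ by their $\Sigma^1_m$ equivalents makes this formula $\bS^1_m$. Clause (a) is clear. Let $F$ be the set of all true $\bP^0_2$ sentences whose constants are $C_A$, $C_E$, or constants of $T$ and $\psi$.

To verify \eqref{step}, reason in $T+F$ and assume $\rho_l(a)$. The special formula selected at stage $l+1$ holds. Indeed, if it is in $S$, then it follows from $T+F+\neg\psi$ and $V_0=C_A$. Otherwise it is one of the conjuncts of $\rho_l(a)$. So there is a set $V_{l+1}$ satisfying $\chi_{l+1}$. Append it to $a$ to get $b$. Then $\rho_{l+1}(b)$ holds. Also $b\prec_{\dot E}a$, since $F$ identifies $A$ and $\chi_{l+1}$ as components of $\dot E$.

\textbf{The model.} A sequence descending from $a_*$ yields sets $A_0=A,A_1,A_2,\dots$ that make every basic $\chi_l$ true under the assignment $V_i\mapsto A_i$. Let $\mathcal M=\{A_i:i\in\NN\}$. By the instances of \eqref{closure}, $\mathcal M$ has the required closure properties. So it satisfies $\ACA$ and contains $Z$ and all the named sets.

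If $k\ge1$, then by the instances of \eqref{witness}, each true $\Sigma^1_k$ statement in normal form with parameters in $\mathcal M$ has a witness in $\mathcal M$. The Tarski--Vaught argument, by external induction on $j\le k$, shows that $\Pi^1_j$ formulas are absolute for $\mathcal M$. For $k=0$ this absoluteness is automatic. In particular, every basic $\chi_l$ holds in $\mathcal M$.

Now suppose that $\mathcal M$ has a full satisfaction class. For each special formula $\forall\vec X\exists Y\chi$ in $S\cup\{\chi_l:l\in\NN\}$ and each matching tuple $\vec V$, some $\chi_l$ is $\chi(\vec V,V_l)$. By induction on the number of quantifier pairs, all these special formulas hold in $\mathcal M$ under our assignment. The normal forms and the equations $C_X=(C_A)_i$ are valid in $\mathcal M$. Hence $\mathcal M\models T_{N+1}+\neg\psi$.
\end{proof}

\subsection{Moving a descent to a ptyx}

\begin{lemma}[$\ACA$]\label{transfer}
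Let $\prec$ be a $\Pi^1_k$ formula, and let $(\rho,F)$ be a descent for $T$ along $\prec_E$. Suppose that $a_0\prec_Ea_*$ and that $\prec_E$ is well-founded below $a_*$. Then there is a $k$-ptyx $P$ such that $\R^P(T)\vdash^*\neg\rho_0(\dot a_0)$.
\end{lemma}

\begin{proof}
\textbf{A normal form for $\prec$.} Put $K=K_{k-1}$. There is an arithmetical formula $\theta$ such that, provably in $\ACA$,
\[b\prec_Ea\iff\exists W\big(\theta(a,b,W,E)\text{ and }K\res W\text{ is a $(k-1)$-ptyx}\big).\]
For $k\ge1$ this follows from Lemma \ref{complete}. For $k=0$ we take $\theta$ to be $\prec$ itself.

Every $w\in\NN^\NN$ can be written uniquely as $4h+2\cdot1_b+1_W$. Put $\nd(w)=b$, and note that $K[w]=K\res W$. Apply Kleene's normal form to $\theta$, with $h$ as the witness. We obtain a relation
\[w\lhd u\iff\forall x\ge1\ \vartheta(w\res x,u\res x,E\res x)\]
such that $\ACA$ proves, for all $b$ and $u$,
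\begin{equation}\label{nf}
b\prec_E\nd(u)\iff\exists w\big(w\lhd u,\ \nd(w)=b,\text{ and }K[w]\text{ is a $(k-1)$-ptyx}\big).
\end{equation}
Fix $u_*$ with $\nd(u_*)=a_*$.

\textbf{The ptyx.} We use a bijective pairing function that is increasing in both arguments, so that $\langle j,i\rangle\ge j$. For a finite or infinite sequence $s$, put $s^j(i)=s(\langle j,i\rangle)$ and $s^{-1}=u_*$. Let $B$ be the tree of those finite $s$ for which
\[\vartheta(s^j\res x,s^{j-1}\res x,E\res x)\]
holds whenever $j\ge0$, $x\ge1$, and both $s^j$ and $s^{j-1}$ have length at least $x$. Every path $f$ through $B$ satisfies $f^j\lhd f^{j-1}$ for all $j\ge0$.

Let $L=\sum_{j\in\NN}K$. Then $L$ is tame, and $L[f]=\sum_jK[f^j]$. Put
\[P=L^+\res B.\]
Suppose that $f$ is a path through $B$ and $L[f]$ is a ptyx. Then every $K[f^j]$ is a ptyx. By \eqref{nf}, the nodes $\nd(f^j)$ descend from $a_*$, which is impossible. So $P$ is a $k$-ptyx by Lemma \ref{tree}.

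\textbf{The new descent.} A \emph{chain} is a finite sequence $w_0,\dots,w_l$ with $w_l\lhd\dots\lhd w_0\lhd u_*$. Being a chain is arithmetical. Given a chain, let $s$ be the sequence of length $l$ with $s(\langle j,i\rangle)=w_j(i)$. It is well defined, since $\langle j,i\rangle<l$ implies $j<l$, and it belongs to $B$. Let $\iota$ be the inclusion of $L[s]$ in $\sum_{j\le l}K[w_j]$. Then
\[\nu(w_0,\dots,w_l)=\big(\langle K[w_0],\dots,K[w_l]\rangle,\ (s,\iota)\big)\]
is a $P$-node. Extending the chain properly extends the label sequence of $(s,\iota)$. Therefore, provably in $\ACA$, for every chain $w_0,\dots,w_{l+1}$,
\begin{equation}\label{down}
K[w_{l+1}]\text{ is a ptyx}\ \Longrightarrow\ \nu(w_0,\dots,w_{l+1})\prec_P\nu(w_0,\dots,w_l).
\end{equation}

Let $\rho'_l(y)$ be the following formula, written with the constants $\dot E$ and $\dot u_*$:
\[\text{there is a chain $w_0,\dots,w_l$ such that $y=\nu(w_0,\dots,w_l)$ and $\rho_l(\nd(w_l))$.}\]
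It is $\bS^1_m$, because it does not assert that the $K[w_j]$ are ptykes. By (F1), we can enlarge $F$ to a set $F'$ of true $\bP^0_2$ sentences which implies that $\dot P$ is obtained from $\dot E$ and $\dot u_*$ as above.

We check that $(\rho',F')$ is a descent for $T$ along $\prec_P$. Reason in $T+F'$, and let $w_0,\dots,w_l$ witness $\rho'_l(y)$. By \eqref{step} there is $b\prec_E\nd(w_l)$ with $\rho_{l+1}(b)$. By \eqref{nf} there is $w_{l+1}\lhd w_l$ such that $\nd(w_{l+1})=b$ and $K[w_{l+1}]$ is a ptyx. The node $y'=\nu(w_0,\dots,w_{l+1})$ satisfies $\rho'_{l+1}(y')$, and $y'\prec_Py$ by \eqref{down}. This derivation is uniform in $l$.

\textbf{Conclusion.} Since $a_0\prec_Ea_*$, \eqref{nf} gives $w_0\lhd u_*$ such that $\nd(w_0)=a_0$ and $K[w_0]$ is a ptyx. Then $y_0=\nu(w_0)$ is a $\prec_P$-predecessor of the root. Lemma \ref{lob} yields $\R^P(T)\vdash^*\neg\rho'_0(\dot y_0)$. By (F1), using $\dot w_0$ as the witness, we also have $\ACA\vdash^*\rho_0(\dot a_0)\to\rho'_0(\dot y_0)$. Hence $\R^P(T)\vdash^*\neg\rho_0(\dot a_0)$.
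\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We reason in $\ACA$. Since $n\le\max(m,k+2)\le N+1$, the implication from (Sem) to (Syn) follows from Lemma \ref{wf} and Corollary \ref{soundcor}.

Assume (Syn), and suppose first that $n\le m$. Let $\psi$ be a false $\bP^1_n$ sentence and let $Z$ be a set. Apply Lemma \ref{search}. If $\prec_E$ were well-founded below $a_*$, then Lemma \ref{transfer} would give a $k$-ptyx $P$ with $\R^P(T)\vdash^*\neg\rho_0(\dot a_0)$. By clause (a) we would have $\R^P(T)\vdash^*\psi$, contradicting (Syn) and (F2). So clause (b) provides a family $\mathcal M$.

Taking $\psi$ to be $0=1$, we see that every set belongs to a countable family closed under join, Turing reducibility and jump. Hence $\mathsf{ACA}_0^+$ holds. Therefore, for every false $\psi$ and every $Z$, the family $\mathcal M$ has a full satisfaction class. It is then a $\beta_k$-model of $T_{N+1}+\neg\psi$ containing $Z$. This proves (Sem).

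It remains to treat $m<n\le k+2$. Here (Syn) implies its own version for $n=1$. By the case just proved we have $\bRFN{1}{k}(T_{N+1})$, which is equivalent to (Sem) by (F3).
\end{proof}

The lemmas also identify the theorems of the iterations. The result is a version of Feferman's completeness theorem for $\beta_k$-models.

\begin{theorem}[$\mathsf{ACA}_0^+$]
For every theory $T$ and every $\bP^1_m$ sentence $\psi$, the following are equivalent:
\begin{enumerate}
\item For some set $Z$, the sentence $\psi$ holds in all $\beta_k$-models of $T_{N+1}$ that contain $Z$.
\item For some $k$-ptyx $P$ we have $\It{m}{P}(T)\vdash^*\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and apply Lemma \ref{search}. By clause (b), the relation is well-founded below $a_*$. So Lemma \ref{transfer} and clause (a) give (2).

Assume (2), so that $\R^P(T)\vdash\delta\to\psi$ for a finite conjunction $\delta$ of true $\bP^0_2$ sentences. Let $Z$ code $T$, $P$, the derivation and the nodes that it uses. By Lemmas \ref{wf} and \ref{sound}, every $\beta_k$-model of $T_{N+1}$ containing $Z$ satisfies $\delta\to\psi$. It also satisfies $\delta$.
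\end{proof}

\section{Optimality}\label{sharp}

In this section the metatheory is $\mathsf{ZFC}$. By the L\"owenheim--Skolem theorem, every principle $\bRFN{n}{k}(\ACA)$ is true. We also use the fact that, provably in $\ACA$, each $\omega$-model of $\ACA$ satisfies $\RFN{j}(\ACA)$. This holds because the model is correct about derivations and satisfies the Tarski biconditionals.

\begin{theorem}\label{optimal}
\leavevmode
\begin{enumerate}
\item Let $m$ be finite and $n\le\max(m,k+2)$. There is a $\Sigma^1_{N+1}$ sentence $\varphi$ such that $T=\ACA+\varphi$ satisfies \textup{(Syn)} but has no $\omega$-model.
\item Let $m$ be finite, $n>\max(m,k+2)$ and $T=\ACA$. Then \textup{(Syn)} does not imply \textup{(Sem)} over $\ACA$.
\item Let $k\ge1$. The statement ``$\It{\infty}{P}(\ACA)$ is $\bP^1_n$-sound for every $(k-1)$-ptyx $P$'' does not imply, over $\ACA$, that a $\beta_k$-model exists.
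\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\varphi$ be $\neg\RFN{N+1}(\ACA)$. Then $T$ has no $\omega$-model. We use the argument of Kreisel and L\'evy \cite{KL} to compute $T_{N+1}$. Suppose that $T$ proves a $\Pi^1_{N+1}$ sentence $\theta$. Then $\ACA+\neg\theta$ proves $\RFN{N+1}(\ACA)$, and hence proves its own consistency. By G\"odel's second incompleteness theorem, $\ACA\vdash\theta$. So $T_{N+1}$ is equivalent to $\ACA$, and (Sem) is true. By Theorem \ref{main}, so is (Syn).

(2) Let $\Phi$ be $\bRFN{m}{k}(\ACA)$. This sentence is $\Pi^1_{\max(m,k+2)}$, hence $\Sigma^1_n$. We claim that $\ACA+\Phi+\RFN{n}(\ACA)$ proves (Syn).

Reason in this theory and let $P$ be a $k$-ptyx. A derivation from $\R^P(\ACA)$ uses finitely many axioms $\RFN{m}(\R^{\dot b}(\ACA))$, with $b$ below the root. By Lemma \ref{wf} and Corollary \ref{soundcor}, they all hold. By (F4), they all follow from a single true $\bP^1_N$ sentence. Since $n>N$, this sentence is $\bS^1_n$. So (F2) shows that the conclusion of the derivation is true if it is $\bP^1_n$. This proves the claim. In particular, (Syn) is true.

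Over $\ACA$, (Sem) implies $\Phi$. Since $\Phi$ is $\Sigma^1_n$, (Sem) then gives an $\omega$-model of $\ACA+\Phi$. By the claim, this model satisfies (Syn). Thus (Sem) implies the consistency of $\ACA+\text{(Syn)}$, and G\"odel's theorem applies.

(3) By Theorem \ref{main}, the statement is equivalent to the true sentence $\Psi=\bRFN{n}{k-1}(\ACA)$. Provably in $\ACA$, every $\beta_k$-model $\M$ satisfies $\Psi$. Indeed, suppose that $Z,\psi\in\M$ and $\M\models\neg\psi$. Then $\M$ itself witnesses the $\Sigma^1_k$ statement that some $\beta_{k-1}$-model of $\neg\psi$ contains $Z$. By absoluteness, this statement holds in $\M$. So the existence of a $\beta_k$-model implies the consistency of $\ACA+\Psi$, and G\"odel's theorem applies again.
\end{proof}

\section{Comprehension and choice}\label{applications}

Uniform $\bP^1_1$ reflection is already enough to produce $\beta_k$-models, provided that it is iterated far enough.

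\begin{corollary}[$\ACA$]\label{pione}
If $T$ is $\bP^1_{k+2}$-axiomatized, then the following are equivalent:
\begin{enumerate}
\item Every set belongs to a $\beta_k$-model of $T$.
\item For every $k$-ptyx $P$, the theory $\It{1}{P}(T)$ is $\bP^1_1$-sound.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $m=n=1$. Then $N+1=k+2$, so $T_{N+1}$ is equivalent to $T$. Now use (F3).
\end{proof}

Theorem \ref{beta} is the case $k=1$.

\begin{proof}[Proof of Corollary \ref{rm}]
By Corollary \ref{pione}, the statement in question is equivalent to ``every set belongs to a $\beta_k$-model''. For $k=0$ this is $\mathsf{ACA}_0^+$. For $k\ge1$ it is equivalent over $\ACA$ to strong $\Sigma^1_k\text{-}\mathsf{DC}_0$ \cite[Theorem VII.7.4]{Sim}. Our requirement of a full satisfaction class makes no difference here, since both versions imply $\mathsf{ACA}_0^+$. Finally, strong $\Sigma^1_k\text{-}\mathsf{DC}_0$ is equivalent to $\Pi^1_k\text{-}\mathsf{CA}_0$ for $k=1,2$ \cite[Theorem VII.6.9]{Sim}.
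\end{proof}

\end{document}
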